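% Claude. Autonomous unpublished manuscript
\input amstex\documentstyle{amsppt}
\pagewidth{12.5cm}\pageheight{19cm}\magnification\magstep1
\topmatter
\title Elliptic Weyl group elements and Hermitian lattices with $p=2$
\endtitle
\endtopmatter
\document

\define\kk{\bold k}
\define\co{\Cal O}
\define\ord{\operatorname{ord}}
\define\ct{\operatorname{ct}}

\head Introduction\endhead
\subhead 0.1\endsubhead
Let $\kk$ be an algebraically closed field of characteristic $p$, and consider a connected reductive $\kk$-group $G$ with Borel subgroup $B$ and Weyl group $\bold W$. Lusztig \cite{L1} attached a unipotent class $\Phi(C)$ of $G$ to each conjugacy class $C$ of $\bold W$, and proved the following when $p$ is not bad.

(a) {\it If $w$ has minimal length in $C$, then $\Phi(C)$ meets $BwB$ and lies in the closure of every unipotent class that meets $BwB$.}

Lusztig and Xue \cite{LX} removed the restriction on $p$. The case left open by \cite{L1}, \cite{L2} was that of elliptic $C$ for symplectic and special orthogonal groups with $p=2$, and it is settled by \cite{LX, Theorem 1.3}. We give a simpler proof of that theorem, which is restated in 1.3.

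The proof in \cite{LX} rests on the classification of unipotent classes for $p=2$ and on Spaltenstein's description of their closure order \cite{S, I.2.6, II.8.2}. The three conditions in that description are checked in turn, using the rank estimates and splittings of \cite{L1, 3.5} and a case analysis of partitions. We use none of these. We degenerate the given unipotent element directly, by one construction for both types of group. Besides linear algebra and basic facts on Grassmannians and orbits, we need only Witt's theorem and the rank criterion for membership in $SO_{2n}$ recalled in 1.9.

\subhead 0.2\endsubhead
The proof has two steps. First, the resolvent $(1-zg)^{-1}$ of a unipotent element $g$ in the Bruhat cell gives a Hermitian matrix over $\kk(z)$ whose only pole is at $z=1$. The Bruhat condition makes its leading minors vanish to high order at $0$ and $\infty$, so they have large poles at $1$ (see 1.6). Second, a Hermitian lattice with such poles can be degenerated to a diagonal one by rotations in coordinate planes (see 1.8).

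The passage from isometries to Hermitian forms is classical \cite{W}, \cite{M}, and our functional $\tau$ is a variant of Trotter's trace \cite{T}. The study of unipotent classes through lattices goes back to \cite{L3}. For $p\ne2$, closure relations in twisted loop symmetric spaces are treated in \cite{CY} by a contracting action of $\kk^*$; here the rotations take the place of that action. The vectors in 1.4 are a cruder version of those in \cite{L1, 3.3}. The splitting in 1.9(a) is known in other language from \cite{L2, 1.5, 1.6}, and the final passage from $O_{2n}$ to $SO_{2n}$ follows \cite{LX, 1.9}. What we need of these is proved below.

\head 1. The main theorem\endhead
\subhead 1.1\endsubhead
From now on $p=2$. We fix a $\kk$-vector space $V$ of dimension $2n\ge4$, a nondegenerate alternating form $(,)$ on $V$, and a quadratic form $Q$ which either is zero or has $(,)$ as its polar form. We write $Is(V)$ for the group preserving both forms and $G$ for its identity component. A subspace is isotropic if both forms vanish on it. By a flag we mean a complete flag $V_*$ in $V$ such that $V_i$ is isotropic and $V_i^\perp=V_{2n-i}$ for $i\in[0,n]$.

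\subhead 1.2\endsubhead
Take a partition $p_1\ge\dots\ge p_\sigma>0$ of $n$, with $\sigma$ even if $Q\ne0$. Put $p_{\le r}=p_1+\dots+p_r$ and $p_{<r}=p_{\le r}-p_r$. Let $V_*,V'_*$ be flags such that, for all $r\in[1,\sigma]$,
$$\dim(V'_m\cap V_m)=m-r,\quad\dim(V'_m\cap V_{m+1})=m-r+1\tag a$$
when $p_{<r}<m<p_{\le r}$, and
$$\dim(V'_m\cap V_{2n-p_{<r}-1})=m-r,\quad\dim(V'_m\cap V_{2n-p_{<r}})=m-r+1\tag b$$
when $m=p_{\le r}$. We call a unipotent class of $G$ {\it adapted} if one of its elements carries $V_*$ to $V'_*$.

As in \cite{LX, 1.2}, $\gamma$ denotes the adapted class with Jordan blocks of sizes $2p_1,\dots,2p_\sigma$. (It exists by \cite{L1, 2.6, 2.12}. Its uniqueness will not be used.)

\proclaim{Theorem 1.3} The closure in $G$ of any adapted unipotent class $\gamma'$ contains $\gamma$.
\endproclaim
The proof occupies 1.4--1.9. Until the end of 1.8, $g$ is any unipotent element of $G$ with $gV_*=V'_*$.

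\subhead 1.4\endsubhead
We show:

(a) {\it There are vectors $v_1,\dots,v_\sigma$ such that, for each $m\le n$, the first $m$ terms of the following list form a basis of $V_m$:}
$$v_1,gv_1,\dots,g^{p_1-1}v_1,\quad\dots,\quad v_\sigma,gv_\sigma,\dots,g^{p_\sigma-1}v_\sigma.$$
Suppose that the first $m$ terms have been found. Note first:

(b) {\it If $m=p_{\le d}$, then $gV_m\cap V_m^\perp$ is spanned by the vectors $g^jv_r$ with $r\le d$, $0<j<p_r$. In particular it is contained in $V_m$.}

Indeed, these $m-d$ independent vectors lie in $gV_m\cap V_m^\perp$. This space has dimension at most $m-d$ by 1.2(b), since $V_m^\perp\subset V_{2n-p_{<d}-1}$.

We now find the next term. If $m=p_{<r}$, take any $v_r\in V_{m+1}-V_m$. Otherwise $m=p_{<r}+i$ with $0<i<p_r$, and 1.2(a) gives $y\in V_m$ with $gy\in V_{m+1}-V_m$. Discarding the basis vectors whose images under $g$ are again among the first $m$ terms, we may assume that
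$$y=cg^{i-1}v_r+\sum_{t<r}c_tg^{p_t-1}v_t\qquad(c,c_t\in\kk).$$
If $c=0$, then $r>1$ and $gy\in gV_{p_{<r}}\cap V_{p_{<r}}^\perp$, which by (b) contradicts $gy\notin V_m$. So we may take $c=1$. Replace $v_r$ by $v_r+\sum_{t<r}c_tg^{p_t-i}v_t$. Since $i\le p_t$ for $t<r$, this changes $v_r,\dots,g^{i-1}v_r$ only by vectors of $V_{p_{<r}}$, and now $g^iv_r=gy$. This proves (a).

Next we show:

(c) {\it We have $Q(v_r)=0$, and $(v_t,g^jv_r)=0$ for $0\le j<p_r$. For each $d$, the matrix $((v_t,g^{p_r}v_r))_{t,r\in[1,d]}$ is invertible.}

The first sentence holds because $V_n$ is isotropic. Let $m=p_{\le d}$, and suppose that $y=\sum_{r\le d}c_rg^{p_r}v_r$ is orthogonal to $v_1,\dots,v_d$. As $gV_m$ is isotropic, $y$ is also orthogonal to the vectors in (b). Hence $y\in gV_m\cap V_m^\perp$, so $y$ is a combination of those vectors. The vectors $g^jv_r$ ($r\le d$, $0<j\le p_r$) are independent, so all $c_r$ vanish. This proves (c).

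\subhead 1.5\endsubhead
Let $F=\kk(z)$, with the involution given by $\bar z=z^{-1}$. Let $\co$ be the local ring at $z=1$, and let $\ord$ be the order of vanishing there. Put
$$x=1+z,\qquad s=x\bar x=z+z^{-1}.$$
The fixed field of the involution is $\kk(s)$. Constants are squares, and every monic linear polynomial in $s$ can be written as $s+\beta+\beta^{-1}=\beta^{-1}(z+\beta)(\bar z+\beta)$ with $\beta\in\kk^*$. Hence:

(a) {\it Every element of $\kk(s)$ has the form $a\bar a$ with $a\in F$.}

Let $\ct:\kk(s)\to\kk$ be the constant term of the Laurent expansion at $s=0$. For $a\in F$ put $\tau(a)=\ct(a+\bar a)$.

(b) {\it If $a\in\co$, then $\tau(a)=0$. If $a$ has no pole on $\bold P^1-\{1\}$, then $\tau(a)=a(0)+a(\infty)$.}

In the first case $a+\bar a$ vanishes at $s=0$. In the second it is a polynomial in $s^{-1}$, whose constant term is its value at $z=0$.

Let $E$ be a finite dimensional $F$-vector space with a nondegenerate Hermitian form $h$, linear in the first variable. As a $\kk$-vector space, $E$ carries a quadratic form and its polar form,
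$$q(\lambda)=\ct(h(\lambda,\lambda)),\qquad(\lambda,\mu)=\tau(h(\lambda,\mu)).$$
Both are invariant under multiplication by $z$. A {\it lattice} $L$ is the $\co$-span of a basis of $E$. Since $\tau(\co)=0$ and $\tau(x^{-1})=1$, the perpendicular $L^\perp$ for $(,)$ is the dual lattice $\{\mu\in E;h(\mu,L)\subset\co\}$. So if $\Delta$ is the Gram determinant of $h$ in an $\co$-basis of $L$, then
$$-\ord\Delta=\dim L/(L\cap L^\perp)-\dim L^\perp/(L\cap L^\perp).\tag c$$
All dimensions are over $\kk$.

We say that $L$ {\it represents} $u\in Is(V)$ if $L^\perp\subset L$ and there is an isomorphism $L/L^\perp\to V$ which preserves $(,)$ and carries $z$ to $u$. When $Q\ne0$ we also require that $q(L^\perp)=0$ and that the isomorphism carry $q$ to $Q$. The elements represented by $L$, if any, form one $Is(V)$-conjugacy class, which depends only on the isometry class of $(L,h)$.

\subhead 1.6\endsubhead
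Put $R=(1+zg)^{-1}$. Since $g$ is unipotent, $R$ has no pole on $\bold P^1-\{1\}$. Also $R(0)=1$ and $R(\infty)=0$. Define $h_{tr}=(v_t,Rv_r)\in F$. By 1.4(c), the expansions of $h_{tr}$ at $0$ and at $\infty$ are
$$\sum_{j\ge p_r}(v_t,g^jv_r)z^j\qquad\text{and}\qquad\sum_{j\ge p_t}(v_r,g^jv_t)z^{-j}.$$
Thus $h_{tr}=\overline{h_{rt}}$. Let $\Delta_d=\det(h_{tr})_{t,r\in[1,d]}$. The first expansion and 1.4(c) show that $\Delta_d$ has a zero of order exactly $p_{\le d}$ at $0$. As $\bar\Delta_d=\Delta_d$, the same holds at $\infty$. The only pole of $\Delta_d$ is at $1$, so
$$\Delta_d\ne0,\qquad-\ord\Delta_d\ge2p_{\le d}.\tag a$$

Let $E=F^\sigma$, with standard basis $e_1,\dots,e_\sigma$ and Hermitian form $h(e_t,e_r)=h_{tr}$. Let $\Lambda=\co^\sigma$. We show:

(b) {\it $\Lambda$ represents $g$.}

Make $V$ an $\co$-module by letting $z$ act as $g$, and let $\pi:\Lambda\to V$ be the $\co$-linear map $e_r\mapsto v_r$. For $a\in\co$, the operator $(a(z)-a(g^{-1}))R$ has entries in $\co$, since $a(z)-a(g^{-1})$ is divisible by $z-g^{-1}=g^{-1}R^{-1}$. Both parts of 1.5(b) then give
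$$\tau(ah_{tr})=\tau((v_t,Ra(g^{-1})v_r))=(v_t,a(g^{-1})v_r)=(a(g)v_t,v_r).$$
It follows that $\pi$ preserves $(,)$.

If $Q\ne0$, the function $q+Q\pi$ on $\Lambda$ is therefore additive. It is $z$-invariant, so it vanishes on $x\Lambda$. It also vanishes on each $\kk e_r$, because $q(e_r)=h_{rr}(0)=0=Q(v_r)$. Hence $q=Q\pi$ on $\Lambda$.

In either case $\ker\pi\subset\Lambda\cap\Lambda^\perp$. By (a) and 1.5(c),
$$2n\le-\ord\Delta_\sigma\le\dim\Lambda/(\Lambda\cap\Lambda^\perp)\le\dim\pi(\Lambda)\le2n.$$
Equality holds throughout, so $\Lambda^\perp\subset\Lambda$, $\ker\pi=\Lambda^\perp$ and $\pi$ is onto. This proves (b).

\subhead 1.7\endsubhead
Let $E_d$ be the $F$-span of $e_1,\dots,e_d$. Since all $\Delta_d$ are nonzero, the Gram--Schmidt process gives an $h$-orthogonal basis $f_1,\dots,f_\sigma$ of $E$ whose first $d$ members span $E_d$ for each $d$. Using 1.5(a), we scale it so that
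$$h(f_r,f_r)=s^{-p_r}.$$
Let $D=\bigoplus_r\co f_r$. Up to isometry, $D$ depends only on the partition. We have $D^\perp=\bigoplus_r\co x^{2p_r}f_r$, so $q(D^\perp)=0$ and $\dim D/D^\perp=2n$.

For $N\ge0$ put $D_N=x^{-N}D$ and $U=D_N/D_N^\perp$. We give $U$ the nondegenerate form $(,)$, and also the form $q$ when $Q\ne0$. The lattices between $D_N^\perp$ and $D_N$ are then the same as the subspaces of $U$ stable under the isometry $z$. Let $Z$ be the closure of the $Is(V)$-conjugacy class of $g$. We show:

(a) {\it The lattices between $D_N^\perp$ and $D_N$ which represent an element of $Z$ form a closed subset of a Grassmannian of $U$.}

Let $C=D/D_N^\perp$. As $\kk$ is algebraically closed, we can fix an isometry $C/C^\perp\cong V$. It defines a morphism from the stabilizer $P$ of $C$ in $Is(U)$ to $Is(V)$. By Witt's theorem, the orbit $Is(U)C$ consists of all subspaces whose perpendicular is isotropic of dimension $\dim C^\perp$. So this orbit is closed and contains all the lattices in question. For $b\in Is(U)$, the subspace $bC$ is one of them exactly when $b^{-1}zb$ lies in $P$ and maps into $Z$. This is a closed condition on $b$. Since the orbit map $b\mapsto bC$ is open, (a) follows.

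\subhead 1.8\endsubhead
We show:

(a) {\it $D$ represents an element of $Z$.}

For a lattice $L$, let $\delta_d(L)=-\ord\Delta$, where $\Delta$ is the Gram determinant of an $\co$-basis of $L\cap E_d$. For lattices $M\subset L$ we have
$$\delta_d(L)=\delta_d(M)+2\dim(L\cap E_d)/(M\cap E_d).\tag b$$
Let $Y$ be the set of lattices $L$ which represent an element of $Z$ and satisfy $\delta_d(L)\ge2p_{\le d}$ for all $d$. By 1.6 we have $\Lambda\in Y$. By 1.5(c), every $L\in Y$ has $\delta_\sigma(L)=2n=\delta_\sigma(D)$.

Choose integers $m_r\ge0$, with $N=\sum_rm_r$ as small as possible, such that the lattice $M$ with basis $y_r=x^{m_r}f_r$ is contained in some member of $Y$. If $N=0$, that member is $D$ by (b), and (a) holds. Assume that $N>0$.

Let $X=\{L\in Y;M\subset L\}$. For $L\in X$ we have $\dim L/M=N$, hence $L\subset D_N$ and $D_N^\perp\subset L^\perp\subset L$. By (b), the inequalities defining $Y$ are lower bounds for the dimensions of intersections with fixed subspaces, so they are closed conditions. With 1.7(a), this shows that $X$ is a projective variety. Therefore
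$$S=\{[y]\in\bold P(M/xM);\ x^{-1}y\in L\text{ for some }L\in X\}$$
is closed. Let $d$ be the least index with $m_d>0$. By the minimality of $N$,
$$[y_d]\notin S.\tag c$$

Take $L\in X$. Since $\delta_d(M)<2p_{\le d}\le\delta_d(L)$, the module $(L\cap E_d)/(M\cap E_d)$ is nonzero, so it has a nonzero element killed by $x$. Thus $x^{-1}y\in L$ for some nonzero $y=\sum_{r\le d}c_ry_r$ with $c_r\in\kk$. By (c), $c_j\ne0$ for some $j<d$. Since $p_j\ge p_d$ and $m_j=0<m_d$,
$$\epsilon=h(y_d,y_d)/h(y_j,y_j)=s^{m_d+p_j-p_d}\in s\co.$$
Let $\theta\in\kk$. By 1.5(a) there is $a\in F$ with $a\bar a(1+\theta^2\epsilon)=1$. Necessarily $a\in\co$ and $a(1)=1$. Define an $F$-linear map $\rho:E\to E$ by
$$\rho y_j=a(y_j+\theta y_d),\quad\rho y_d=a(y_d+\theta\epsilon y_j),\quad\rho y_r=y_r\ \ (r\ne j,d).$$
It preserves $h$: the choice of $a$ gives the correct values of $h(\rho y_j,\rho y_j)$ and $h(\rho y_d,\rho y_d)$, and $h(\rho y_j,\rho y_d)=2\theta\epsilon a\bar a\,h(y_j,y_j)=0$. It maps $M$ onto $M$, and on $M/xM$ it sends $y_j$ to $y_j+\theta y_d$ and fixes the other basis vectors.

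The lattice $\rho L$ contains $M$ and represents the same elements as $L$. For $r\ge d$ we have $\rho E_r=E_r$, so $\delta_r(\rho L)=\delta_r(L)$. For $r<d$ we have $\delta_r(\rho L)\ge\delta_r(M)=2p_{\le r}$. Hence $\rho L\in X$, and
$$[y+\theta c_jy_d]=[\rho y]\in S\qquad\text{for all }\theta\in\kk.$$
As $S$ is closed, it contains the limit $[y_d]$ of these points at $\theta=\infty$. This contradicts (c), and (a) is proved.

\subhead 1.9\endsubhead
Choose $u\in\gamma$ with $uV_*=V'_*$. We show:

(a) {\it $D$ represents $u$.}

Apply 1.4--1.7 with $g=u$. By 1.6(b), $\Lambda/\Lambda^\perp\cong\bigoplus_r\co/x^{2p_r}\co$. So the matrix $(h_{tr})$ has elementary divisors $x^{-2p_1},\dots,x^{-2p_\sigma}$, and all its $d\times d$ minors have order at least $-2p_{\le d}$. By 1.6(a), $\ord\Delta_d=-2p_{\le d}$ and these minors lie in $\co\Delta_d$. Cramer's rule now shows that the Gram--Schmidt vectors $f'_d\in e_d+E_{d-1}$ form an $\co$-basis of $\Lambda$ (here $E_0=0$, $\Delta_0=1$). Since $h(f'_d,f'_d)=\Delta_d/\Delta_{d-1}$ has order $-2p_d$, the vector $f_d$ is a unit multiple of $f'_d$. Thus $\Lambda=D$, and (a) follows from 1.6(b).

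Now take $g\in\gamma'$ with $gV_*=V'_*$. By (a) and 1.8(a), $u$ lies in the closure $Z$ of the $Is(V)$-conjugacy class of $g$. If $Q=0$, then $Is(V)=G$ and $u\in\overline{\gamma'}$.

If $Q\ne0$, then $G$ has index $2$ in $Is(V)$ and consists of those $b$ for which $b-1$ has even rank \cite{D}. By (a), $V$ is an orthogonal sum of $u$-stable subspaces on which $u$ has single Jordan blocks, of sizes $2p_1,\dots,2p_\sigma$. Let $b$ act as $u$ on the first of them and as $1$ on the others. Then $b\in Is(V)$ commutes with $u$, and $b\notin G$ because $b-1$ has rank $2p_1-1$. Hence $Z=\overline{\gamma'}\cup b\overline{\gamma'}b^{-1}$, and $b^{-1}ub=u$ gives $u\in\overline{\gamma'}$ again.

In both cases $\gamma\subset\overline{\gamma'}$. Theorem 1.3 is proved.

\widestnumber\key{CY}
\Refs
\ref\key CY\by T.-H. Chen and L. Yi\paper Singularities of orbit closures in loop spaces of symmetric varieties II: twisted cases\paperinfo arXiv:2609.39079\endref
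\ref\key D\by R. H. Dye\paper A geometric characterization of the special orthogonal groups and the Dickson invariant\jour J. London Math. Soc. (2)\vol15\yr1977\pages472--476\endref
\ref\key L1\by G. Lusztig\paper From conjugacy classes in the Weyl group to unipotent classes\jour Represent. Theory\vol15\yr2011\pages494--530\endref
\ref\key L2\by G. Lusztig\paper Elliptic elements in a Weyl group: a homogeneity property\paperinfo arXiv:1007.5040\endref
\ref\key L3\by G. Lusztig\paper Green polynomials and singularities of unipotent classes\jour Adv. Math.\vol42\yr1981\pages169--178\endref
\ref\key LX\by G. Lusztig and T. Xue\paper Elliptic Weyl group elements and unipotent isometries with $p=2$\jour Represent. Theory\vol16\yr2012\pages270--275\endref
\ref\key M\by J. Milnor\paper On isometries of inner product spaces\jour Invent. Math.\vol8\yr1969\pages83--97\endref
\ref\key S\by N. Spaltenstein\book Classes unipotentes et sous-groupes de Borel\bookinfo Lecture Notes in Math. 946\publ Springer\yr1982\endref
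\ref\key T\by H. F. Trotter\paper On $S$-equivalence of Seifert matrices\jour Invent. Math.\vol20\yr1973\pages173--207\endref
\ref\key W\by G. E. Wall\paper On the conjugacy classes in the unitary, symplectic and orthogonal groups\jour J. Austral. Math. Soc.\vol3\yr1963\pages1--62\endref
\endRefs
\enddocument
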